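\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\cb}{\overline{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\op}{\mathcal{O}_P}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\vl}{\mathscr{W}}
\newcommand{\ww}{\omega}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{noether}{Max Noether's Theorem}
\newtheorem*{mainthm}{Theorem 1}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{A short proof of Max Noether's theorem for integral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the canonical ring of a complete integral
nonhyperelliptic curve is generated in degree one. A single argument covers
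smooth, Gorenstein and non-Gorenstein curves, with any number of branches and
in any characteristic. It uses only duality, a transversal hyperplane section
and linear algebra. As applications, we recover Rosenlicht's theorem on the
canonical model and count the quadrics which contain that model.
\end{abstract}

\maketitle

\section{Introduction}

The study of the equations of canonical curves begins with the following
result, published by Max Noether \cite{N} in 1880.

\begin{noether}
On a smooth complete nonhyperelliptic curve with canonical sheaf $\ww$, every
global section of $\ww^{n}$, $n\geq 1$, is a sum of products of $n$ global
sections of $\ww$.
\end{noether}

A standard proof \cite[pp.\,113--117]{ACGH} embeds the curve canonically and
applies Castelnuovo's theory to a general hyperplane section. By the work of
Rosenlicht \cite{R}, revisited by Kleiman and Martins \cite{KM}, this method
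extends to Gorenstein curves. On other curves the dualizing sheaf $\ww$ is not
invertible, and there is no canonical embedding to start from. The statement
still makes sense if $\ww^n$ is read as $\Sym^n\ww$ modulo torsion, and if
\emph{hyperelliptic} means admitting a morphism of degree $2$ to $\pp^1$.

Martins \cite{Mt} proved it for nearly Gorenstein curves, and for curves whose
non-Gorenstein points have one branch. The general statement is the main
theorem of the preprint \cite{ACM} of Abrantes, Contiero and Martins. The
published version \cite{CFM} treats up to two branches, and Gagliardi and
Martins \cite{GM} gave a simpler combinatorial step which works for any number
of them. The outcome of these works is the result we reprove here.

\begin{mainthm}
Let $C$ be a complete integral curve over an algebraically closed field, with
dualizing sheaf $\ww$. If $C$ is not hyperelliptic, then multiplication
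$$
\Sym^n H^0(C,\ww)\longrightarrow H^0(C,\ww^n)
$$
is onto for each $n\geq 1$.
\end{mainthm}

The proof assembled in \cite{Mt,CFM,GM} starts from the Gorenstein case and
resolves the non-Gorenstein points one at a time. It needs separate arguments
when the resolved curve is hyperelliptic or has small genus. At each point it
constructs products of differentials with prescribed orders along all the
branches, by means of the semigroup of values and its canonical ideal.

The proof below uses none of these steps. Nor does it use the smooth case,
the general position theorem, Clifford's theorem or the birationality of the
canonical map. We divide $\ww$ by the subsheaf generated by a general section.
The sections of the quotient form a space of dimension $2g-2$, where $g$ is the
arithmetic genus. This space has a nondegenerate symmetric form, and the image
$U$ of $H^0(\ww)$ is its own orthogonal (Lemma \ref{dual}). If the theorem fails
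for $n=2$, then some function preserves $U$ without acting as a scalar. Its
presence splits $U$ into pieces with disjoint supports, and multiplying two
pieces together produces a double cover of $\pp^1$ (Lemma \ref{stab}). The
higher degrees then follow in a few lines.

Several ingredients are borrowed. Reduction to a hyperplane section goes back
to Castelnuovo, and we view $\ww$ as a sheaf of functions as in \cite{Mt,ACM}.
For a canonical curve, $U=U^{\perp}$ is the classical fact that hyperplane
sections are self-associated; see Eisenbud and Popescu \cite{EP} for this notion
and its relation to quadrics. Splitting a subspace by means of its stabilizer
algebra is a tool from coding theory \cite{Ra}, \cite[Sec.\,2.3]{MZ}. For finite
sets of points, the link between indecomposable self-dual codes and the
arithmetically Gorenstein property appears in \cite[Thm.\,4.4]{Kr} and
\cite{RRS}. What we add is that this formalism survives when $\ww$ is not
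invertible, together with the direct construction of the double cover.

\section{Preliminaries}\label{prelim}

Throughout, $C$ is a complete integral curve of arithmetic genus $g$ over an
algebraically closed field $k$, with structure sheaf $\oo$ and normalization
$\cb$. A function $x\in k(C)$ is \emph{regular} at $P\in C$ if $x\in\op$. Poles
are always taken on $\cb$. A product of vector spaces means the span of the
products of their elements.

We rely on the following textbook facts, valid in every characteristic.

\smallskip

\noindent\emph{Duality} (\cite[Sec.\,III.7]{H}, \cite[Thm.\,3.3.4]{BH}). The
sheaf $\ww$ is torsion free of rank $1$, one has
$\mathcal{H}om(\ww,\ww)=\oo$, and $H^1(\sF)$ is dual to $\Hom(\sF,\ww)$ for
every coherent sheaf $\sF$. In particular, $h^0(\ww)=g$ and $h^1(\ww)=1$.

\smallskip

\noindent\emph{Bertini's theorem} (\cite[Thm.\,II.8.18, Rem.\,II.8.18.1]{H}). A
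general hyperplane meets an integral curve in projective space transversally,
at smooth points, and misses any given finite set.

\smallskip

Suppose that $x\in k(C)$ is nonconstant, and that at each point of $C$ either
$x$ or $x^{-1}$ is regular. Then $x$ defines a finite flat morphism
$C\to\pp^1$. Its degree is the length of the fiber over $\infty$, that is,
\begin{equation}\label{degree}
\deg x=\sum_{P\in C}\dim\,(\op+\op x)/\op .
\end{equation}
If this degree is $1$, then $C\cong\pp^1$, because $\pp^1$ is normal.

Now assume $g\geq 2$. The ratios of the sections of $\ww$ define a nonconstant
morphism $\psi:\cb\to\pp^{g-1}$, whose image $C'$ is the \emph{canonical model}
of $C$. Choose $\zeta\in H^0(\ww)$ whose hyperplane meets $C'$ transversally at
smooth points, and misses the images of the points of $\cb$ lying over
singularities of $C$. Put
$$
\vl:=\ww/\zeta\subset k(C)\qquad\text{and}\qquad V:=H^0(\vl),
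$$
where $\ww/\zeta$ is the sheaf of ratios $\eta/\zeta$ with $\eta$ a local
section of $\ww$. Thus $1\in V$ and $\oo\subset\vl$. Each element of $V$ is the
pullback under $\psi$ of a function on $C'$ whose poles are at most simple and
lie on the chosen hyperplane. Therefore:
\begin{itemize}
\item[(a)] all poles of functions in $V$ lie over smooth points of $C$;
\item[(b)] if $Q\in C$ is smooth, then $V\cap\oo_Q$ has codimension at most $1$
in $V$.
\end{itemize}
Indeed, for (b), regularity on $C'$ at $\psi(Q)$ is at most one linear
condition.

The surjection from $\Sym^n\vl$ to the product $\vl^n\subset k(C)$ is
generically an isomorphism, so its kernel is the torsion subsheaf. Hence
$\ww^n\cong\vl^n$, and Theorem 1 asserts that $V^n=H^0(\vl^n)$.

\section{Proof of Theorem 1}

We keep the assumption $g\geq 2$, and begin by moving the problem to modules of
finite length. Let $Z$ be the support of $\vl/\oo$, a finite set. With
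$\vl^0:=\oo$, put
$$
R:=\prod_{P\in Z}\op\qquad\text{and}\qquad
M_n:=H^0(\vl^n/\vl^{n-1})=\bigoplus_{P\in Z}\vl_P^n/\vl_P^{n-1}
\quad (n\geq 1).
$$
Multiplication of functions induces $R$-bilinear products
$M_m\times M_n\to M_{m+n}$, and $M_1M_n=M_{n+1}$. Write $[v]\in M_1$ for the
class of $v\in V$, and let $U\cong V/k$ be the space of these classes. Then
$U^n$ is the image of $V^n$ in $M_n$, and
\begin{equation}\label{dims}
\dim U=g-1,\qquad \dim M_1=\chi(\ww)-\chi(\oo)=2g-2 .
\end{equation}
Note that for $x\in V$ the sum in \eqref{degree} is the dimension of the
submodule $R\cdot[x]$. Finally, the inclusion $\vl\subset\vl^2$ gives an exact
sequence
\begin{equation}\label{res}
H^0(\vl^2)\longrightarrow M_2\stackrel{\rho}{\longrightarrow}H^1(\vl)\cong k .
\end{equation}

The first lemma collects the consequences of duality. Its last item says that
$\ww$ is globally generated, which is known \cite[p.\,536]{EKS},
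\cite[Thm.\,3.2]{St}; we include a proof.

\begin{lem}\label{dual}
With the notation above:
\begin{itemize}
\item[(i)] every linear form on $M_2$ is $m\mapsto\rho(fm)$ for some $f\in R$;
\item[(ii)] the form $(a,b)\mapsto\rho(ab)$ on $M_1$ is nondegenerate, and
$U^{\perp}=U$;
\item[(iii)] $RU=M_1$, and hence $UM_n=M_{n+1}$ for all $n\geq 1$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $\rho(N)\neq 0$ for every nonzero $R$-submodule
$N\subset M_2$. Write $N=H^0(\sG/\vl)$, with $\sG$ coherent and
$\vl\subsetneq\sG\subset\vl^2$. A nonzero map $\sG\to\ww$ would be injective
with cokernel of finite length, which is impossible since
$\chi(\sG)>\chi(\ww)$. So $H^1(\sG)=0$ by duality, and the connecting map
$\rho|_N:N\to H^1(\vl)$ is onto.

(i) The forms $m\mapsto\rho(fm)$ make up a subspace of the dual of $M_2$. If
they all vanish at $m$, then $\rho(Rm)=0$, so $m=0$. Hence this subspace is the
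whole dual.

(ii) If $\rho(aM_1)=0$, then the submodule $aM_1\subset M_2$ is zero. So, for
each $P\in Z$, a representative $a_P\in\vl_P$ of $a$ satisfies
$a_P\vl_P\subset\vl_P$. As $\mathcal{H}om(\ww,\ww)=\oo$, we get $a_P\in\op$,
that is, $a=0$. Now $U\subset U^{\perp}$ by \eqref{res}, and equality holds by
\eqref{dims}.

(iii) If $RU\neq M_1$, then $(RU)^{\perp}$ is a nonzero $R$-submodule contained
in $U^{\perp}=U$. A simple submodule of it is a line $k[x]$ spanned by the class
of a nonconstant $x\in V$, and is supported at a single point $Q$. Thus $x$ is
regular off $Q$. Since $x$ has a pole, $Q$ is smooth by (a). So $x$ defines a
morphism $C\to\pp^1$, of degree $1$ by \eqref{degree}. This contradicts
$g\geq 2$.
\end{proof}

The second lemma is the heart of the proof.

\begin{lem}\label{stab}
If $C$ is nonhyperelliptic, then every element of the algebra
$$
A:=\{f\in R\ |\ fU\subset U\}
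$$
acts on $M_1$ as a scalar.
\end{lem}

\begin{proof}
For each smooth point $Q\in Z$, the image of $U$ in $\vl_Q/\oo_Q$ is an
$A$-module, of dimension at most $1$ by (b). By (a), $U$ embeds in the direct
sum of these images. So $A$ acts on $U$ by commuting diagonalizable operators,
and
$$
U=U_1\oplus\cdots\oplus U_r,\qquad U_i\neq 0,
$$
where $A$ acts on the $U_i$ through distinct characters $\lambda_i:A\to k$. If
$r=1$, then $A$ acts on $M_1=RU$ through $\lambda_1$, as required. We assume
$r\geq 2$ and show that $C$ is hyperelliptic.

Let $Z_i\subset Z$ be the support of $RU_i$. If $P\in Z_i$ and $f\in A$, then
$f_P-\lambda_i(f)$ kills a nonzero $\op$-module, so $\lambda_i(f)$ is the value
of $f_P$ at $P$. As the characters are distinct, the $Z_i$ are pairwise
disjoint. Consequently
\begin{equation}\label{split}
M_1=RU_1\oplus\cdots\oplus RU_r,
\end{equation}
and the $U_i$-component of an element of $U$ is its part supported on $Z_i$. In
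particular, the preimage $V_i\subset V$ of $U_i$ consists of the functions in
$V$ which are regular off $Z_i$.

\smallskip

\noindent\emph{Claim. If $i\neq j$ and $x\in V_j$, then $(x-c)V_i\subset V_j$
for some $c\in k$.}

\smallskip

Since $x$ is regular on $Z_i$, we may define $f\in R$ by $f_P:=x$ for
$P\in Z_i$ and $f_P:=0$ otherwise. Let $v\in V_i$. At every point of $C$ one of
$x,v$ is regular, so $xv\in V$. Then $f\cdot[v]$ is the part of $[xv]\in U$
supported on $Z_i$, and so lies in $U_i$. As $f$ kills the other summands of
$U$, it belongs to $A$. Take $c:=\lambda_i(f)$. The equation $(f-c)\cdot[v]=0$
says that $(x-c)v\in V$ is regular on $Z_i$. It is also regular off
$Z_i\cup Z_j$, because both factors are. Hence it lies in $V_j$, and the claim
is proved.

\smallskip

Given $i\neq j$, choose a nonconstant $x\in V_j$. After subtracting a constant,
we have $xV_i\subset V_j$. For any $y\in V_i$, the claim also gives $c\in k$
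with $(y-c)V_j\subset V_i$. So multiplication by $x(y-c)$ maps $V_i$ to itself.
It has an eigenvector, and $k(C)$ is a field, so $x(y-c)$ is a constant. Since
$U_i\neq 0$, we conclude that
$$
V_i=k+kx^{-1}.
$$
Thus every $U_i$ is a line, and $r=g-1$. By \eqref{dims} and \eqref{split}, we
may choose $j$ with $\dim RU_j\leq 2$. Take any $i\neq j$, and $x$ as above.
Then $x$ is regular off $Z_j$ and $x^{-1}$ is regular off $Z_i$. These sets are
disjoint, so $x$ defines a morphism $C\to\pp^1$. Its degree is at most $2$ by
\eqref{degree}, and is not $1$ since $g\geq 2$. So $C$ is hyperelliptic.
\end{proof}

We can now deduce the theorem.

\begin{proof}[Proof of Theorem 1]
Assume first $g\geq 3$. We prove $V^n=H^0(\vl^n)$ by induction on $n$, the case
$n=1$ being the definition of $V$. For $n\geq 2$, the kernel of
$H^0(\vl^n)\to M_n$ is $H^0(\vl^{n-1})=V^{n-1}$, which lies in $V^n$ because
$1\in V$. In view of \eqref{res}, it is therefore enough to show that
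$$
U^2=\ker\rho\qquad\text{and}\qquad U^n=M_n\ \text{ for } n\geq 3 .
$$

Let $n=2$. We know that $U^2\subset\ker\rho$. Take a linear form on $M_2$ which
vanishes on $U^2$, and write it as $m\mapsto\rho(fm)$ by Lemma \ref{dual}(i).
Then $fU\subset U^{\perp}=U$. By Lemma \ref{stab}, $f$ acts as a scalar on
$M_1$, and hence on $M_2=M_1M_1$. So the form is a multiple of $\rho$, which
proves $U^2=\ker\rho$.

Let $n=3$, and let $\varphi$ be a linear form on $M_3$ which vanishes on $U^3$.
For $a\in U$, the form $m\mapsto\varphi(am)$ on $M_2$ vanishes on
$U^2=\ker\rho$, so it equals $c_a\rho$ for some $c_a\in k$. For $a,b\in U$ and
$m\in M_1$ we get
$$
c_a\,\rho(bm)=\varphi(abm)=c_b\,\rho(am),
$$
whence $c_ab=c_ba$ by Lemma \ref{dual}(ii). As $\dim U\geq 2$, we can take $b$
outside $ka$, and this gives $c_a=0$. So $\varphi$ vanishes on $UM_2$, which is
$M_3$ by Lemma \ref{dual}(iii). Thus $U^3=M_3$.

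For $n\geq 4$, induction and Lemma \ref{dual}(iii) give $U^n=UM_{n-1}=M_n$.

It remains to treat $g\leq 2$. If $g=0$, then $C\cong\pp^1$ and
$H^0(\ww^n)=0$. If $g=1$, a nonzero section $\oo\to\ww$ is an isomorphism
because $\chi(\oo)=\chi(\ww)$, and the statement is trivial. If $g=2$, write
$V=k+kx$, so that $\vl=\oo+\oo x$ by Lemma \ref{dual}(iii). By (a), the smooth
points contribute $d:=[k(C):k(x)]$ to $\dim M_1=2$. If $d$ were $2$, then $x$
would be regular at all singular points, and $C$ would be hyperelliptic. So
$d=1$, and $\cb=\pp^1$ with coordinate $x$. A global section of
$\vl^n=\oo+\oo x+\cdots+\oo x^n$ has no finite pole, and has a pole of order at
most $n$ at infinity. It is thus a polynomial in $x$ of degree at most $n$,
that is, an element of $V^n$.
\end{proof}

The following example shows how a singularity with many branches enters the
argument, and what goes wrong for a hyperelliptic curve.

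\begin{exam}\label{example}
Let $g\geq 3$, and let $C$ be obtained from $\pp^1$, with coordinate $t$, by
gluing distinct points $a_0,\dots,a_g\in k$ to a point $P$. Here $\op$ consists
of all functions taking the same finite value at the $a_i$. The sections of
$\ww$ are the differentials $p(t)\,dt/\prod(t-a_i)$ with $\deg p\leq g-1$. Let
$\zeta$ correspond to a polynomial with simple roots $b_1,\dots,b_{g-1}$
different from the $a_i$. Then $Z=\{P,b_1,\dots,b_{g-1}\}$ and
$$
V=\langle 1,x_1,\dots,x_{g-1}\rangle,\qquad x_j:=1/(t-b_j).
$$
Each stalk of $\vl/\oo$ is killed by the maximal ideal, so $f\in R$ acts through
its values at the points of $Z$. If $f\in A$, then the components at the smooth
points show that $f\cdot[x_j]=f(b_j)[x_j]$. But $x_j\notin\op$, so
$f(P)=f(b_j)$ for every $j$, and $f$ acts as a scalar.

If instead $C$ is hyperelliptic, with double cover $t:C\to\pp^1$, then
$\ww\cong t^*\oo_{\pp^1}(g-1)$ by \cite[Prp.\,2.6]{KM}, and $V$ has a basis of
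the same shape. Now, however, $[x_j]$ is supported on the fiber over $b_j$. No
point links these classes, and $U$ splits into $g-1$ lines.
\end{exam}

\section{Applications}

We record two consequences for the canonical model. The first is Rosenlicht's
theorem \cite[Thm.\,17]{R}, in the refined form of \cite{KM}. Martins \cite{Mt}
observed that it follows from the conclusion of Theorem 1. Since we have not
used it, even for Gorenstein curves, we obtain an independent proof. The second
extends Noether's count of quadrics.

\begin{thm}
Let $C$ be nonhyperelliptic of genus $g\geq 2$.
\begin{itemize}
\item[(i)] The canonical model $C'$ is isomorphic to the blowup
$\widehat{C}:=\Proj(\oplus\,\ww^n)$. In particular, there is a birational
morphism $C'\to C$.
\item[(ii)] Let $\ell$ be the colength in $\oo$ of the annihilator of
$\vl/\oo$. The space $I_2(C')$ of quadratic forms vanishing on $C'$ has
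dimension
$$
\dim I_2(C')=\binom{g}{2}+1-\ell .
$$
\end{itemize}
\end{thm}

\begin{proof}
By Theorem 1, the homogeneous coordinate ring of $C'$ is $\oplus\,H^0(\ww^n)$.

(i) The invertible sheaf $\oo_{\widehat{C}}(1)$ on the integral curve
$\widehat{C}$ has at least $g\geq 2$ independent sections. So it has positive
degree, and is ample. For large $n$, the direct image of $\oo_{\widehat{C}}(n)$
on $C$ is $\ww^n$. Hence $\widehat{C}\cong\Proj(\oplus\,H^0(\ww^n))=C'$.

(ii) By Lemma \ref{dual}(i), $R$ maps onto the dual of $M_2$. An element $f$ is
in the kernel when $\rho(fM_1M_1)=0$, which by Lemma \ref{dual}(ii) means
$fM_1=0$. So $\dim M_2=\ell$. Since $\rho\neq 0$, the sequence \eqref{res} gives
$h^0(\ww^2)=g+\ell-1$. Subtracting this from $\binom{g+1}{2}$ yields the
formula.
\end{proof}

For a Gorenstein curve $\ell=2g-2$, and we find Noether's $(g-2)(g-3)/2$
quadrics. For the first curve of Example \ref{example} we have $\ell=g$, and we
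find the $\binom{g-1}{2}$ quadrics of the rational normal curve in $\pp^{g-1}$.

\end{document}
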